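\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\def\o{\mathfrak{o}}
\def\p{\mathfrak{p}}
\def\f{\mathfrak{f}}
\def\v{\varpi}
\def\ep{\varepsilon}
\def\th{\theta}
\def\wt{\widetilde}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\Ir{\mathrm{Irr}}
\def\Int{\mathrm{Int}}
\def\Ind{\mathrm{Ind}}
\def\diag{\mathrm{diag}}
\def\ord{\mathrm{ord}}
\def\sw{\mathrm{sw}}
\def\tr{\mathrm{tr}}
\def\jf{\mathfrak{j}}
\def\kf{\mathfrak{k}}
\def\uf{\mathfrak{u}}
\def\la{\langle}
\def\ra{\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{mthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\title{LOCAL NEWFORMS FOR $SL(r)$ AND ITS METAPLECTIC COVERS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
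We establish a local newform theory, in every rank, for $SL(r)$ over a $p$-adic field and for its metaplectic covers of degree prime to $p$.
The vectors of each level are identified with a sum of twisted Jacquet modules, and for the linear group the conductor is read off from the Langlands parameter.
\end{abstract}
\maketitle

\section{Introduction}
Fix a finite extension $F$ of $\mathbb{Q}_p$, with ring of integers $\o$, maximal ideal $\p=\v\o$ and residue field $\f$ of order $q$.
Fix also $r\ge2$ and a divisor $n$ of $q-1$.
Let $\wt G$ be an $n$-fold Brylinski--Deligne cover \cite{BD} of $G=GL(r,F)$, for example a Kazhdan--Patterson cover \cite{KP}, and let $\wt S$ be the preimage of $S=SL(r,F)$.
Matsumoto's $n$-fold cover of $S$ arises in this way, and $n=1$ gives $S$ itself.
The cover splits over $SL(r,\o)$.
For $m\ge1$, let $\Gamma_0(m)$ consist of the $\gamma\in SL(r,\o)$ with $\gamma_{r1},\dots,\gamma_{r,r-1}\in\p^m$.
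Given an irreducible, admissible, genuine representation $\pi$ of $\wt S$ and a character $\chi$ of $\o^\times$, put
\[
V(m,\chi)=\{v\in\pi\mid \pi(\gamma)v=\chi(\gamma_{rr})v \text{ for all }\gamma\in\Gamma_0(m)\}.
\]
Let $V(0,\chi)$ be $\pi^{SL(r,\o)}$ if $\chi=1$, and zero otherwise.
All these spaces vanish unless $\chi$ agrees on $\mu_r(F)$ with the central character of $\pi$, and we always assume that it does.
The least $m$ with $V(m,\chi)\ne0$ is denoted by $c(\pi,\chi)$.
Its minimum over all $\chi$ and all $G$-conjugates of $\pi$ is the conductor $c(\pi)$.
The newform problem is to determine these integers and these spaces, and to relate them to Whittaker functionals.

For $GL(r)$, the corresponding problem was solved by W.~Casselman \cite{C1}, by H.~Jacquet, I.~I.~Piatetski-Shapiro and J.~A.~Shalika \cite{JPSS}, and by M.~Reeder \cite{Re}; see \cite{AKY} for non-generic representations.
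For $SL(2)$ with $p$ odd, it was solved by J.~M.~Lansky and A.~Raghuram \cite{LR}, who found that $c(\pi)$ is the conductor of a minimal representation of $GL(2,F)$ containing $\pi$.
For the double cover of $SL(2)$, B.~Roberts and R.~Schmidt \cite{RS2} proved that the number of newforms equals the number of Whittaker models.
For the same group with $p$ odd, H.~Ishimoto \cite{I1}, \cite{I2} determined the conductors and dimensions, and E.~M.~Baruch, M.~Karameris and S.~Purkait \cite{BKP} computed Hecke actions on newforms.
We know of no earlier treatment of $SL(r)$ or its covers for $r\ge3$.
In this paper we solve the problem for all $r$ and $n$ as above.

Fix a character $\psi$ of $F$ which is trivial on $\p$ but not on $\o$.
For $0\le k\le r$, let $N_k$ be the group of upper unitriangular matrices whose first $r-k$ columns are those of $1_r$, and put $N=N_r$.
For $a=(a_1,\dots,a_d)\in\Z^d$ with $0\le d\le r-1$, define a character of $N_{d+1}$ by
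\[
\psi_a(u)=\psi\Bigl(\sum_{i=1}^d\v^{a_i}u_{r-i,r-i+1}\Bigr),
\]
and put $|a|=\sum a_i$.
We call such an $a$ a {\bf composition} if all $a_i\ge1$; the empty sequence is allowed.
If $d\le r-2$, let $E_a(\pi,\chi)$ be the subspace of the twisted Jacquet module $\pi_{N_{d+1},\psi_a}$ on which every $\diag(h,z1_{d+1})\in SL(r,\o)$ acts by $\chi(z)$.
If $d=r-1$, let
\[
E_a(\pi,\chi)=\bigoplus_{y\in\o^\times/\o^{\times r}}\pi_{N,\psi_{a,y}},
\]
where $\psi_{a,y}$ is obtained from $\psi_a$ by multiplying the coefficient of $u_{12}$ by a representative $y$.
In both cases there is a natural projection $V(m,\chi)\to E_a(\pi,\chi)$.
Let $w(\pi)$ be the total number of Whittaker models of $\pi$, that is, the sum of $\dim\pi_{N,\psi'}$ over the orbits of the diagonal torus of $S$ on the generic characters $\psi'$ of $N$.

Suppose that an irreducible representation $\Pi$ of $\wt G$ has cuspidal support on the cover of $\prod GL(r_i,F)$, with depth $d_i$ on the $i$-th factor.
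We call $s(\Pi)=\sum r_id_i$ its {\bf Swan exponent}.
Let $\Sigma(\pi,\chi)$ be the finite set of the $s(\Pi)$, for those $\Pi$ which contain $\pi$ and on which the scalars in $1+\p$ act by $\chi$.

\begin{mthm}
Let $\pi$ be an irreducible, admissible, genuine representation of $\wt S$, and let $m\ge1$.
In the sums below, $a$ runs over compositions.
\begin{enumerate}[i)]
\item If $p\nmid r$, then $\Sigma(\pi,\chi)$ has a single element $s$, and the natural projections give an isomorphism
\[
V(m,\chi)\ \xrightarrow{\ \sim\ }\ \bigoplus_{|a|<m-s}E_a(\pi,\chi).
\]
\item For arbitrary $p$, there are canonical decompositions $E_a(\pi,\chi)=\bigoplus_{s\in\Sigma(\pi,\chi)}E_a(\pi,\chi)_s$, and the natural projections give an isomorphism
\[
V(m,\chi)\ \xrightarrow{\ \sim\ }\ \bigoplus_{s\in\Sigma(\pi,\chi)}\ \bigoplus_{|a|<m-s}E_a(\pi,\chi)_s.
\]
\item We have $\dim V(m,\chi)=w(\pi)\,m^{r-1}/r!+O(m^{r-2})$.
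\item If $n=1$ and $\pi$ is generic, then $c(\pi)$ is the least Artin conductor of a lift to $GL(r,\C)$ of the $L$-parameter of $\pi$.
\end{enumerate}
\end{mthm}

Thus a vector of level $m$ is determined by an explicit finite list of its Whittaker coefficients, degenerate ones included, and these coefficients may be prescribed arbitrarily.
The resulting formula for $c(\pi,\chi)$ is Corollary \ref{cor:cond}.
For $n=1$ we also obtain a closed dimension formula for each member of a generic $L$-packet (Theorem \ref{thm:lin}).

Whittaker models of covering groups are in general not unique, so the zeta integral argument of \cite{JPSS} does not carry over.
The proof runs instead as follows.
\begin{enumerate}[i)]
\item
We place the space of vectors of a given level in a family $V_k(\ell)$, $1\le k\le r$, by imposing a partial Whittaker condition modulo $\p$.
Using the finite mirabolic group (sect.~\ref{sec:P}), we split $V_k(\ell)$ into two spaces of level $\ell-1$ and a primitive part (Proposition \ref{prop:desc}).
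\item
We show that the primitive parts add up to a twisted Jacquet module (Proposition \ref{prop:jac}).
\item
A primitive vector of level $\ell$ produces a coset of matrices whose eigenvalues have poles of total order exactly $\ell-1$.
This forces $\ell-1$ to be the Swan exponent (Propositions \ref{prop:pure} and \ref{prop:strat}).
The recursion can then be solved (Theorem \ref{thm:GL}). That theorem applies to $\wt G$ as well.
\item
We pass to $\wt S$ by Frobenius reciprocity in sect.~\ref{sec:SL}.
The results of \cite{JPSS} and \cite{Re} are needed only in sect.~\ref{sec:lin}, for the comparison with $L$-parameters.
\end{enumerate}
Several of the tools are borrowed.
The mirabolic analysis is that of I.~N.~Bernstein and A.~V.~Zelevinsky \cite{BZ}, which is also basic to the newform theory of \cite{RS1}.
Lemma \ref{lem:exch} is a finite form of the exchange of roots of \cite{GRS}.
The theorem of Howlett and Lehrer \cite{HL} is used as in \cite{MP}.
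Comparing cosets of matrices through their characteristic polynomials goes back to \cite{Bu}, \cite{HM} and \cite{BK}.
The hypothesis $p\nmid n$ is used throughout, so the case $p=n=2$, which is included in \cite{RS2}, is not treated here.

\medskip
{\bf Notation.}
Representations are smooth and complex, and those of covering groups are genuine with respect to a fixed embedding $\mu_n\to\C^\times$.
We write $\Ir(H)$ for the set of classes of irreducible admissible ones.
For a character $\th$ of a compact group $H$, we write $e(H,\th)$ for the projector onto the $\th$-eigenspace $V^{(H,\th)}$ of a representation $V$, and $e(H)=e(H,1)$.
Put $K=GL(r,\o)$, and let $K_1(m)$ consist of the $g\in K$ whose last row is congruent to $(0,\dots,0,1)$ modulo $\p^m$.
The mirabolic subgroup $P_r\subset GL(r)$ consists of the matrices with last row $(0,\dots,0,1)$.
Let $H_j$ be $GL(j,\o)$, embedded in the upper left corner, with $H_0=1$.
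Finally,
\[
z_j=\diag(\v^{-1}1_j,1_{r-j}),\qquad \th_k(g)=\psi\Bigl(\sum_{i=r-k+1}^{r-1}g_{i,i+1}\Bigr).
\]
On $N_k$ we have $\th_k=\psi_{0^{k-1}}$, where $0^{k-1}$ is the sequence of $k-1$ zeros.

\section{Covers of $GL(r)$}\label{sec:cov}
The group $\wt G$ is a topological central extension of $G$ by $\mu_n$, and it splits over $K$ (cf.~\cite{Z}).
We fix a splitting and regard $K$ as a subgroup of $\wt G$.
Since $p\nmid n$, a pro-$p$ subgroup of $G$ has no cohomology in positive degree with coefficients in $\mu_n$, and so has a unique lift to $\wt G$.
The same follows for unipotent subgroups.
We identify these subgroups with their lifts.
By uniqueness, the lifts are compatible with one another, with that of $K$, and with conjugation.

Put $G^\circ=\{g\in G\mid\det g\in\o^\times\}$.
Then $\wt G^\circ=\wt S\rtimes H_1$.
The commutator with a scalar matrix is a homomorphism $G\to\mu_n$, necessarily trivial on $S$.
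Hence the group $Z^\circ$ of scalars in $K$ is central in $\wt G^\circ$.
The scalars in $1+\p$, and the lifts of the scalars in $F^{\times n}$, are central in $\wt G$.
As $F^{\times n}S$ has finite index in $G$, Clifford theory applies as in sect.~2 of \cite{GK}, and gives the following for $H=\wt S$ and for $H=\wt G^\circ$.
The restriction to $H$ of $\Pi\in\Ir(\wt G)$ is a finite direct sum of $G$-conjugate irreducible representations.
Every member of $\Ir(H)$ occurs in some $\Pi$, which is unique up to twisting by a character of $\wt G/H$.

Conjugation by a diagonal matrix $t$ need not preserve the lift of $H_1$, so we correct it.
We have $\Int(t)h=c_t(h)h$ for $h\in H_1$, with a homomorphism $c_t:H_1\to\mu_n$.
Regard $c_t$ as a homomorphism on $\wt G^\circ$ trivial on $\wt S$, and put
\[
\alpha_t(g)=c_t(g)^{-1}\Int(t)g\qquad(g\in\wt G^\circ).
\]
Then $t\mapsto\alpha_t$ is an action by automorphisms.
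On pro-$p$ subgroups and on unipotent subgroups, $\alpha_t=\Int(t)$.
If the first $j$ entries of $t$ are equal, then $\alpha_t$ fixes $H_j$ pointwise, because $H_j$ is generated by $H_1$ and elementary matrices.
For a representation $V$ of $\wt G^\circ$, let $V^t$ be the same space with $g$ acting through $\alpha_t(g)$.

For $a\in\Z^d$ with $0\le d\le r-1$, put
\[
E_a(V)=(V_{N_{d+1},\psi_a})^{H_{r-d-1}}.
\]
Let $1\le k<r$ and $z=z_{r-k}$. By the properties of $\alpha_z$,
\begin{equation}\label{eq:shift}
E_a(V^z)=\begin{cases}E_a(V)&\text{if }d=k-1,\\
E_{(a_1,\dots,a_k+1,\dots,a_d)}(V)&\text{if }d\ge k.\end{cases}
\end{equation}
These are equalities of subquotients of the space $V$.

\section{Representations of $P_r$}\label{sec:P}
Let $1\le k\le r$ and $j=r-k$.
We write matrices in blocks of sizes $j$ and $k$, and set
\[
B=\left\{\begin{bmatrix}1_j&b\\&1_k\end{bmatrix}\right\},\quad
C=\left\{\begin{bmatrix}1_j&\\c&1_k\end{bmatrix}\right\},\quad
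U=\left\{\begin{bmatrix}1_j&\\&u\end{bmatrix}\right\},
\]
where $u$ is upper unitriangular. Thus $N_k=BU$.
For $1\le i\le k$, let $B_i\subset B$ be the subgroup where $b$ is supported on its $i$-th column, and $C_i\subset C$ the subgroup where $c$ is supported on its $i$-th row.
We write $B_{>i}=\prod_{t>i}B_t$, and similarly $B_{<i}$ and $C_{<i}$.

In the next three lemmas $k<r$, all groups are taken over $\f$, and $Y$ is a representation of $P_r(\f)$.
For $1\le i\le k$, put
\[
Y\la i\ra=\{v\in Y^{(U,\th_k)}\mid v\text{ is fixed by }C_{<i}\text{ and }B_{>i}\}.
\]

\begin{lem}\label{lem:exch}
For $2\le i\le k$, the map $e(B_i):Y\la i\ra\to Y\la i-1\ra$ is an isomorphism of $GL(j,\f)$-modules.
\end{lem}
\begin{proof}
Let $Y'$ be the subspace of $Y^{(U,\th_k)}$ fixed by $C_{<i-1}$ and $B_{>i}$.
We have $[U,C_{i-1}]\subset C_{<i-1}$ and $[U,B_i]\subset B_{>i}$.
For $t<t'$, the commutator of a row $c\in C_t$ and a column $b\in B_{t'}$ is the elementary matrix of $U$ with entry $cb$ in position $(t,t')$.
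The character $\th_k$ is trivial on it unless $t'=t+1$.
Hence $C_{i-1}$ and $B_i$ preserve $Y'$, and their commutator acts on $Y'$ by the perfect pairing $\psi(cb)$.
It follows that $C_{i-1}$ permutes the $B_i$-eigenspaces of $Y'$ simply transitively.
Therefore $e(B_i)$ maps $Y'^{\,C_{i-1}}=Y\la i\ra$ bijectively onto $Y'^{\,B_i}=Y\la i-1\ra$.
It commutes with $GL(j,\f)$, which normalizes $B_i$.
\end{proof}

Put $Q_k=GL(r-k,\f)N_k(\f)$. Then $\th_k$ is a character of $Q_k$.

\begin{lem}\label{lem:pascal}
The map $v\mapsto(e(B)v,\ e(B,\th_{k+1})v)$ is an isomorphism
\[
Y\la k\ra^{GL(j,\f)}\ \xrightarrow{\ \sim\ }\ Y^{(Q_k,\th_k)}\oplus Y^{(Q_{k+1},\th_{k+1})}.
\]
\end{lem}
\begin{proof}
By Lemma \ref{lem:exch}, $e(B_{>1})$ identifies the left side with $Y\la1\ra^{GL(j,\f)}$.
The space $Y\la1\ra$ is stable under $B_1$, since $[U,B_1]\subset B_{>1}$.
The group $GL(j,\f)$ has two orbits on the characters of $B_1$.
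One is the trivial character. The other contains $\th_{k+1}|_{B_1}$, whose stabilizer is $P_j(\f)$.
So the projections to these two eigenspaces give an isomorphism
\[
Y\la1\ra^{GL(j,\f)}\simeq\bigl(Y\la1\ra^{B_1}\bigr)^{GL(j,\f)}\oplus\bigl(Y\la1\ra^{(B_1,\th_{k+1})}\bigr)^{P_j(\f)}.
\]
Since $Q_{k+1}=P_j(\f)BU$ and $\th_{k+1}$ is trivial on $B_{>1}$, this is the assertion.
\end{proof}

We shall use the following consequence of Theorem 2.4 of \cite{HL}.
\begin{quote}
(HL) If $A$ and $A^-$ are the unipotent radicals of opposite parabolic subgroups of $GL(h,\f)$, then $e(A)$ is injective on the $A^-$-fixed vectors of any representation of $GL(h,\f)$.
\end{quote}
We write a column vector $\lambda\in\f^r$ as $(\lambda'';\lambda')$ with $\lambda''\in\f^j$ and $\lambda'\in\f^k$, and denote the standard basis vectors by $\mathbf e_i$.

\begin{lem}\label{lem:inj}
Suppose that $Y=\bigoplus_{\lambda\in\f^r}Y[\lambda]$, with $gY[\lambda]=Y[g\lambda]$ for $g\in P_r(\f)$.
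Let $v\in Y\la k\ra$ be nonzero, and suppose that its components $v_\lambda$ vanish unless $\lambda''=0$ and $\lambda'\ne0$.
Then $e(B)v\ne0$.
\end{lem}
\begin{proof}
Let $v^{(i)}$ be the sum of the $v_\lambda$ for which the last nonzero coordinate of $\lambda'$ is the $i$-th.
The groups $U$ and $B$ preserve this condition on $\lambda$, and $C_{<k}$ fixes every $\lambda$ with $\lambda''=0$.
Hence $v^{(i)}\in Y\la k\ra$, and the vectors $e(B)v^{(i)}$ have disjoint supports.
We may thus assume that $v=v^{(i)}$.

By Lemma \ref{lem:exch}, $w=e(B_{>i})v$ is a nonzero element of $Y\la i\ra$.
Its support is contained in that of $v$, because $B_{>i}$ fixes each point of the latter.
Since $w$ is an eigenvector of $U$, we have $w_\lambda\ne0$ for some $\lambda=(0;c\,\mathbf e_i)$ with $c\in\f^\times$.
The vector $w_\lambda$ is fixed by $C_{<i}$ and $B_{>i}$.

The subgroup $GL(j+i-1,\f)\subset P_r(\f)$ fixes $\lambda$, and so acts on $Y[\lambda]$.
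In it, $B_{<i}$ and $C_{<i}$ are opposite unipotent radicals.
By (HL), $w'=e(B_{<i})w_\lambda$ is a nonzero vector of $Y[\lambda]$.
The stabilizer of $\lambda$ in $B_i$ is trivial, so $e(B_i)w'\ne0$.
Finally, $B$ does not change $\lambda'$.
Hence $e(B_i)w'=e(B)w_\lambda$ is the component of $e(B)w=e(B)v$ in $\bigoplus_{\lambda''}Y[(\lambda'';c\,\mathbf e_i)]$.
\end{proof}

The last lemma concerns the field $F$, and allows $k=r$.
It is the depth zero case of a familiar comparison between Whittaker functionals and compact subgroups (cf.~\cite{PS}).
Regard $GL(k)$ as the lower right block.
Let $I_k$ be the group of elements of $P_k(\o)$ which are upper unitriangular modulo $\p$.

\begin{lem}\label{lem:wh}
For a representation $Z$ of the preimage of $P_k(F)\cap G^\circ$, the projection $Z^{(I_k,\th_k)}\to Z_{U(F),\th_k}$ is bijective.
\end{lem}
\begin{proof}
We use induction on $k$, allowing any diagonal position for the block. The case $k=1$ is trivial.
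Let $A\simeq F^{k-1}$ be the unipotent radical of $P_k(F)$, and $I'$ the pro-$p$ Iwahori subgroup of $GL(k-1,\o)$, so that $I_k=I'\ltimes A(\o)$.
As in sect.~5 of \cite{BZ}, $Z$ is the space of compactly supported sections of an equivariant sheaf on the dual of $A$, whose stalks are the twisted coinvariants of $A$.
Identify this dual with the row vectors by means of $\psi$.
Then $Z^{(A(\o),\th_k)}$ is the space of sections over the set of integral rows congruent to $(0,\dots,0,1)$ modulo $\p$.
This set is one orbit of $I'$, and the stabilizer of $(0,\dots,0,1)$ is $I_{k-1}$.
Hence $Z^{(A(\o),\th_k)}\simeq\Ind_{I_{k-1}}^{I'}Z_{A,\th_k}$.
By Frobenius reciprocity, $Z^{(I_k,\th_k)}$ projects bijectively onto $(Z_{A,\th_k})^{(I_{k-1},\th_k)}$.
Now apply the induction hypothesis to $Z_{A,\th_k}$.
\end{proof}

\section{Swan exponents}\label{sec:sw}
Let $X\in M_r(F)$ have eigenvalues $x_1,\dots,x_r$ and characteristic polynomial $\sum c_iT^i$. Put
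\[
\sw(X)=\sum_i\max\{0,-\ord(x_i)\}=\max_i\{-\ord(c_i)\};
\]
the two expressions agree by Gauss's lemma.
For an $\o$-submodule $\jf\subset M_r(F)$, let $\jf^\perp=\{X\mid\tr(X\jf)\subset\p\}$.
By a {\bf stratum of exponent $s$} we mean a pair $(\jf,X)$, consisting of a lattice in $M_r(F)$ and a matrix, such that
\begin{itemize}
\item $1+\jf$ is a pro-$p$ subgroup of $G$;
\item $\psi^X(1+x)=\psi(\tr(Xx))$ is a character of $1+\jf$;
\item $\sw$ takes the constant value $s$ on $X+\jf^\perp$.
\end{itemize}
A representation contains the stratum if it contains the character $\psi^X$.
We say that an admissible representation $V$ of $\wt G^\circ$ is {\bf pure of exponent $s$} if every stratum contained in $V$ has exponent $s$.
Conjugation preserves exponents, so $V^t$ is then also pure of exponent $s$ for every diagonal $t$.

Let $M=\prod GL(r_i,F)$ be a Levi subgroup, and let $\sigma\in\Ir(\wt M)$ be cuspidal.
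By Theorem 1.1 of J.~Zou \cite{Z} (by \cite{BK} if $n=1$), $\sigma$ contains a maximal simple type, which agrees on pro-$p$ subgroups with a product of Bushnell--Kutzko maximal simple types of the groups $GL(r_i,F)$.
We need only the following consequence.
The representation $\sigma$ contains a character $\boxtimes_i\psi^{\beta_i}$ of $\prod(1+\kf_i)$, where for each $i$ one of the following holds.
\begin{itemize}
\item $\kf_i=\v M_{r_i}(\o)$ and $\beta_i=0$. Then the depth $d_i$ is $0$.
\item $\kf_i=\mathfrak P^{u}$ and $\beta_i\mathfrak A=\mathfrak P^{-u}$, where $u\ge1$ and $\mathfrak A$ is a hereditary order with radical $\mathfrak P$ and period $e$. Then $d_i=u/e$.
\end{itemize}
In the second case, every $y\in\beta_i+\mathfrak P^{1-u}$ satisfies $\v^uy^e\in\mathfrak A^\times$, so all its eigenvalues have valuation $-d_i$.
In both cases, therefore, $(\kf_i,\beta_i)$ is a stratum of exponent $r_id_i$ in $M_{r_i}(F)$.

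If $\sigma$ is the cuspidal support of $\Pi$, then $s(\Pi)=\sum r_id_i$ by definition.
It is a nonnegative integer, and $s(\Pi\otimes\xi)=s(\Pi)$ if $\xi$ is trivial on $1+\p$.

\begin{prop}\label{prop:pure}
The restriction of $\Pi\in\Ir(\wt G)$ to $\wt G^\circ$ is pure of exponent $s(\Pi)$.
\end{prop}
\begin{proof}
Let $\Pi$ be a subquotient of $\Ind_{\wt Q}^{\wt G}\sigma$, where $Q$ is a parabolic subgroup with Levi factor $M$ and nilradical $\uf$.
Put $\kf=\bigoplus\kf_i$ and $\beta=\bigoplus\beta_i$.
Suppose that $\Pi$ contains a stratum $(\jf,X)$.
Then the induced representation contains a nonzero $\psi^X$-eigenfunction $f$.
After conjugating the stratum, we may assume that $f(1)\ne0$.
Hence the projector $e=e((1+\jf)\cap Q,\psi^X)$ is nonzero on the inflation of $\sigma$ to $\wt Q$.

Being irreducible, $\sigma$ is spanned by the $\wt M$-translates of a $\psi^\beta$-eigenvector of $1+\kf+\uf$.
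After conjugating $(\kf,\beta)$ by $M$, we may assume that $e$ does not kill this eigenvector.
Then $\psi^X$ and $\psi^\beta$ agree on $1+(\jf\cap(\kf+\uf))$, that is,
\[
X-\beta\in(\jf\cap(\kf+\uf))^\perp=\jf^\perp+\kf^*+\uf,
\]
where $\kf^*$ is the dual of $\kf$ in $\bigoplus M_{r_i}(F)$.
So $X+\jf^\perp$ meets $\beta+\kf^*+\uf$.
The matrices in the latter set are block triangular, and $\sw$ takes the value $\sum r_id_i$ on all of them.
\end{proof}

For $\tau\in\Ir(\wt G^\circ)$, put $s(\tau)=s(\Pi)$, where $\Pi$ contains $\tau$.
This is independent of $\Pi$, and $\tau$ is pure of exponent $s(\tau)$.

\section{Level descent}\label{sec:desc}
This section is devoted to the proof of the following theorem.

\begin{thm}\label{thm:GL}
Let $V$ be an admissible representation of $\wt G^\circ$ which is pure of exponent $s$.
For $m\ge1$, the natural projections give an isomorphism
\[
V^{K_1(m)}\ \xrightarrow{\ \sim\ }\ \bigoplus_{|a|<m-s}E_a(V),
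\]
where $a$ runs over compositions.
In particular, this holds for $V=\Pi\in\Ir(\wt G)$ with $s=s(\Pi)$.
\end{thm}

Purity will not be used until the end of the proof.
Let $1\le k\le r$, $j=r-k$ and $\ell\ge1$, and keep the block notation of sect.~\ref{sec:P}. Put
\begin{align*}
L(\ell)&=\{g\in K_1(\ell)\mid g\equiv1\bmod\p\},\\
J_k(\ell)&=\{g\in K_1(\ell)\mid (g\bmod\p)\in Q_k\},\\
V_k(\ell)&=V^{(J_k(\ell),\th_k)}.
\end{align*}
Then $K_1(\ell)/L(\ell)=P_r(\f)$ and $V_1(\ell)=V^{K_1(\ell)}$.
Let $I_k(\ell)$ be the intersection of $J_k(\ell)$ with the lower right block $GL(k,F)$.
Let $C[\ell]\subset C(F)$ be the subgroup where $c$ has entries in $\p$ and last row in $\p^\ell$.
We have the Iwahori decomposition
\begin{equation}\label{eq:iw}
J_k(\ell)=B(\o)\cdot(H_j\times I_k(\ell))\cdot C[\ell],
\end{equation}
and $L(\ell)$ has a similar one with outer factors $B(\p)$ and $C[\ell]$.

Put $\ep_\ell=e(I_k(\ell),\th_k)$ and $\ep_0=0$.
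This is an increasing sequence of idempotents.
For $\ell\ge2$, the group $I_k(\ell-1)$ contains $I_k(\ell)$, commutes with $H_j$, and normalizes $B(\o)$ and $C[\ell]$.
So $\ep_{\ell-1}$ preserves $V_k(\ell)$, and
\[
V_k(\ell)=V_k(\ell)'\oplus V_k(\ell)^*,
\]
where the summands are its image and its kernel.
We call $V_k(\ell)^*$ the {\bf primitive part}.
Note that $V_k(1)'=0$, and that $V_r(\ell)'=V_r(\ell-1)$ for $\ell\ge2$.

Suppose that $k<r$, and put $z=z_j$.
Let $C^\flat\subset C(F)$ be the subgroup where $c$ has entries in $\o$ and last row in $\p^{\ell-1}$.
By (\ref{eq:iw}) and the properties of $\alpha_z$, we can describe $V_k(\ell)$ in terms of the action on $V^z$:
\begin{equation}\label{eq:frame}
V_k(\ell)=\{v\in (V^z)^{(I_k(\ell),\th_k)}\mid v\text{ is fixed by }H_j,\ B(\p)\text{ and }C^\flat\}.
\end{equation}

\begin{prop}\label{prop:desc}
Let $k<r$ and $\ell\ge2$.
The map $v\mapsto(e(B(\o))v,\ e(B(\o),\th_{k+1})v)$, computed in $V^z$, is an isomorphism
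\[
V_k(\ell)'\ \xrightarrow{\ \sim\ }\ (V^z)_k(\ell-1)\oplus(V^z)_{k+1}(\ell-1).
\]
\end{prop}
\begin{proof}
The space $V_k(\ell)'$ is given by (\ref{eq:frame}) with $I_k(\ell-1)$ in place of $I_k(\ell)$.
By the Iwahori decomposition of $L(\ell-1)$, it lies in the $P_r(\f)$-module $Y=(V^z)^{L(\ell-1)}$.
The image of $C^\flat$ in $P_r(\f)$ is $C_{<k}$, and that of $I_k(\ell-1)$ is $U$.
Hence $V_k(\ell)'=Y\la k\ra^{GL(j,\f)}$, and Lemma \ref{lem:pascal} applies.
\end{proof}

To study the primitive part for $\ell\ge2$, we use a grading.
Write the last row of $g\in L(\ell-1)$ as $(0,\dots,0,1)+\v^{\ell-1}x(g)$.
Then $g\mapsto x(g)\bmod\p$ identifies $L(\ell-1)/L(\ell)$ with the row space $\f^r$, and $x(h^{-1}gh)=x(g)h$ for $h\in P_r(\o)$.
Let $Y$ be the space of $L(\ell)$-fixed vectors in a representation of $K$, and let $Y[\lambda]$ be the eigenspace of $L(\ell-1)$ for the character $g\mapsto\psi(x(g)\lambda)$.
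Then
\begin{equation}\label{eq:grade}
Y=\bigoplus_{\lambda\in\f^r}Y[\lambda],\qquad hY[\lambda]=Y[h\lambda]\quad(h\in P_r(\f)).
\end{equation}
Since $I_k(\ell-1)$ is the product of $L(\ell-1)\cap GL(k,F)$ and $I_k(\ell)$, we have
\begin{equation}\label{eq:eps}
\ep_{\ell-1}v=\sum_{\lambda'=0}v_\lambda\qquad\text{for }v\in Y^{(I_k(\ell),\th_k)}.
\end{equation}

\begin{prop}\label{prop:jac}
For $1\le k\le r$, the natural projections give an isomorphism
\[
\bigoplus_{\ell\ge1}V_k(\ell)^*\ \xrightarrow{\ \sim\ }\ E_{0^{k-1}}(V).
\]
\end{prop}
\begin{proof}
Let $Z=V_{B(F)}$ be the unnormalized Jacquet module.
By smoothness, $Z^{(I_k,\th_k)}=\bigcup_\ell\ep_\ell Z$.
The bijection of Lemma \ref{lem:wh} commutes with $H_j$, and so identifies $E_{0^{k-1}}(V)$ with $\bigoplus_\ell(\ep_\ell-\ep_{\ell-1})Z^{H_j}$.
It remains to show that the projection
\begin{equation}\label{eq:proj}
V_k(\ell)^*\longrightarrow(\ep_\ell-\ep_{\ell-1})Z^{H_j}
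\end{equation}
is bijective.
For $k=r$ it is the identity, so let $k<r$.

Let $M=GL(j,F)\times GL(k,F)$.
Jacquet's lemma (Theorem 3.3.3 of \cite{C2}) says that $V^{L(\ell)}\to Z^{L(\ell)\cap M}$ is onto.
Its proof applies to $\wt G^\circ$, since it uses only admissibility, the Iwahori decomposition of the pro-$p$ group $L(\ell)$, and conjugation by powers of $\diag(\v^k1_j,\v^{-j}1_k)\in S$.
The group $L(\ell)$ is normal in $J_k(\ell)=B(\o)H_jI_k(\ell)L(\ell)$.
Applying the projector of $B(\o)H_jI_k(\ell)$, we see that $V_k(\ell)\to\ep_\ell Z^{H_j}$ is onto.
This map commutes with $\ep_{\ell-1}$, so (\ref{eq:proj}) is surjective.

For injectivity, let $0\ne v\in V_k(\ell)^*$, and let $v_1=e(B(\o))v$, computed in $V^z$.
We claim that $v_1\ne0$.
By (\ref{eq:frame}), $v$ lies in $Y=(V^z)^{L(\ell)}$.
If $\ell=1$, then $Y$ is a representation of $GL(r,\f)$ and $v$ is fixed by $C(\f)$, so the claim is (HL).
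If $\ell\ge2$, then $v\in Y\la k\ra$, and we use the grading (\ref{eq:grade}).
Invariance under the last row of $C^\flat$ gives $v_\lambda=0$ unless $\lambda''=0$.
Primitivity and (\ref{eq:eps}) give $v_\lambda=0$ if $\lambda'=0$.
So the claim follows from Lemma \ref{lem:inj}.

Since $C[\ell]\subset C^\flat$, the decomposition (\ref{eq:iw}) shows that $v_1=e(J_k(\ell),\th_k)v$ in $V^z$.
Moreover $\ep_{\ell-1}$ commutes with $e(B(\o))$.
Hence $v_1$ is a nonzero element of $(V^z)_k(\ell)^*$, and the argument can be repeated.
In terms of the original action on $V$, we obtain $e(B(\p^{-i}))v\ne0$ for every $i\ge1$.
Thus $v$ has nonzero image in $Z$.
\end{proof}

\begin{prop}\label{prop:strat}
If $V_k(\ell)^*\ne0$, then $V$ contains a stratum of exponent $\ell-1$.
\end{prop}
\begin{proof}
For $\ell=1$, take $\jf=\v M_r(\o)$ and $X=0$, so that $X+\jf^\perp=M_r(\o)$.

Let $\ell\ge2$ and $0\ne v\in V_k(\ell)^*$.
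Apply (\ref{eq:grade}) to $Y=V^{L(\ell)}$.
By (\ref{eq:eps}), $v_\lambda\ne0$ for some $\lambda$ with $\lambda'\ne0$.
Since $v$ is an eigenvector of $N_k(\f)$, we may take $\lambda=c\,\mathbf e_h$, where $j<h\le r$ and $c$ is a unit.
The subgroup $N_{r-h}(\f)\subset N_k(\f)$ fixes $\lambda$.
Hence $v_\lambda$ is an eigenvector of the pro-$p$ group $N_{r-h}(\o)L(\ell-1)=1+\jf$, where $\jf$ consists of the $x$ with
\[
x_{ab}\in\begin{cases}\o&\text{if }a<b\text{ and }b>h,\\ \p^{\ell-1}&\text{if }a=r,\\ \p&\text{otherwise.}\end{cases}
\]
Writing $\mathbf E_{ab}$ for the matrix units, we find that the eigencharacter is $\psi^X$ with
\[
X=\sum_{a=h}^{r-1}\mathbf E_{a+1,a}+c\,\v^{1-\ell}\mathbf E_{hr}.
\]

Let $X'\in X+\jf^\perp$.
Its first $r-1$ columns are integral, and $\v^{\ell-1}$ times its last column is congruent to $c\,\mathbf e_h$ modulo $\p$.
Therefore $\v^{\ell-1}\det(T-X')$ has integral coefficients.
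Modulo $\p$, it equals $\pm c$ times the minor of $T-X'$ obtained by deleting row $h$ and column $r$.
For $b>h$ we have $X'_{b,b-1}\equiv1$, and $X'_{ba}\equiv0$ for $a<b-1$.
So the matrix of this minor is block upper triangular modulo $\p$.
Its first block is $T-A$, where $A$ is the upper left corner of $X'$ of size $h-1$.
Its second block is upper triangular with diagonal entries $-1$.
The minor is thus congruent to $\pm\det(T-A)$, which is nonzero in $\f[T]$.
Hence $\sw(X')=\ell-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:GL}]
By purity and Propositions \ref{prop:strat} and \ref{prop:jac},
\begin{equation}\label{eq:prim}
V_k(\ell)^*=0\quad(\ell\ne s+1),\qquad V_k(s+1)^*\xrightarrow{\ \sim\ }E_{0^{k-1}}(V).
\end{equation}
We prove by induction on $\ell$, for all $k$ and all $V$ pure of exponent $s$, that the natural map
\begin{equation}\label{eq:claim}
V_k(\ell)\longrightarrow\bigoplus_{|a|<\ell-s}E_{(0^{k-1},a)}(V)
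\end{equation}
is bijective, where $a$ runs over compositions of length at most $r-k$.
The theorem is the case $k=1$.

Suppose that $\ell\le s+1$.
Then $V_k(\ell)'=0$.
This holds by definition if $\ell=1$.
Otherwise it follows from the induction hypothesis, by Proposition \ref{prop:desc} if $k<r$ and by $V_r(\ell)'=V_r(\ell-1)$ if $k=r$.
The target of (\ref{eq:claim}) is zero for $\ell\le s$, and is $E_{0^{k-1}}(V)$ for $\ell=s+1$.
So the claim is (\ref{eq:prim}).

Suppose that $\ell>s+1$, so that $V_k(\ell)=V_k(\ell)'$.
If $k=r$, then both sides of (\ref{eq:claim}) are the same as for $\ell-1$.
If $k<r$, let $v\mapsto(v_1,v_2)$ be the isomorphism of Proposition \ref{prop:desc}.
By the induction hypothesis for $V^z$,
\begin{align*}
(V^z)_k(\ell-1)&\xrightarrow{\ \sim\ }\bigoplus_{|b|<\ell-1-s}E_{(0^{k-1},b)}(V^z),\\
(V^z)_{k+1}(\ell-1)&\xrightarrow{\ \sim\ }\bigoplus_{|b|<\ell-1-s}E_{(0^{k},b)}(V^z).
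\end{align*}
By (\ref{eq:shift}), the first sum consists of the terms of (\ref{eq:claim}) with $a$ empty or $a_1\ge2$, and the second consists of the terms with $a_1=1$.
The characters $\psi_{(0^{k-1},b)}$ are trivial on $B(\o)$, so $v_1$ and $v$ have the same image in the first sum.
The characters $\psi_{(0^k,b)}$ restrict to $\th_{k+1}$ on $B(\o)$, so $v_2$ and $v$ have the same image in the second sum.
Hence (\ref{eq:claim}) is a composite of isomorphisms.
\end{proof}

\section{Newforms for covers of $SL(r)$}\label{sec:SL}
Let $\pi\in\Ir(\wt S)$.
Extend it to a representation $\chi\pi$ of $Z^\circ\wt S$ by letting $Z^\circ$ act through $\chi$, and put
\[
I_\chi=\Ind_{Z^\circ\wt S}^{\wt G^\circ}\chi\pi .
\]
The inducing subgroup is normal, with finite abelian quotient $\o^\times/\o^{\times r}$.
Let $\Xi$ be the character group of this quotient.
Then $I_\chi$ is a finite direct sum of irreducible representations.
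Their classes form a single orbit under twisting by $\Xi$, and they have equal multiplicities, since $I_\chi\otimes\xi\simeq I_\chi$ for $\xi\in\Xi$.

\begin{lem}\label{lem:frob}
There are isomorphisms $I_\chi^{K_1(m)}\simeq V(m,\chi)$ for $m\ge0$, and $E_a(I_\chi)\simeq E_a(\pi,\chi)$, compatible with the natural projections.
\end{lem}
\begin{proof}
Since $G^\circ=SH_1$ and $H_1\subset K_1(m)$, evaluation at $1$ identifies $I_\chi^{K_1(m)}$ with the vectors of $\chi\pi$ fixed by $K_1(m)\cap Z^\circ S$.
For $m\ge1$, this group consists of the $y\gamma$ with $y\in\o^\times$, $\gamma\in\Gamma_0(m)$ and $y\gamma_{rr}\in1+\p^m$.
If $\chi$ is trivial on $1+\p^m$, its fixed vectors form $V(m,\chi)$.
Otherwise there are none, and $V(m,\chi)=0$ as well, because $\gamma\mapsto\chi(\gamma_{rr})$ is then not multiplicative.
The case $m=0$ is clear.

Let $a$ have length $d\le r-2$.
The group $H=Z^\circ H_{r-d-1}$ normalizes $N_{d+1}$, fixes $\psi_a$ and contains $H_1$.
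Hence $(I_\chi)_{N_{d+1},\psi_a}$ is induced to $H$ from the representation $(\chi\pi)_{N_{d+1},\psi_a}$ of $H\cap Z^\circ S$.
The space $E_a(I_\chi)$ is its eigenspace for the character $\diag(h,y1_{d+1})\mapsto\chi(y)$ of $H$.
Evaluation at $1$ identifies this eigenspace with $E_a(\pi,\chi)$.

For $d=r-1$, evaluate at the elements $\diag(y^{-1},1,\dots,1)$, where $y$ runs over the representatives of $\o^\times/\o^{\times r}$.
This identifies $(I_\chi)_{N,\psi_a}$ with $\bigoplus_y\pi_{N,\psi_{a,y}}$.
A $K_1(m)$-fixed function takes the same value at all these elements as at $1$, which gives the compatibility.
\end{proof}

\begin{proof}[Proof of i), ii) and iii) of the Main Theorem]
Let $\tau$ be a constituent of $I_\chi$, and let $\Pi\in\Ir(\wt G)$ contain $\tau$.
The representations in the definition of $\Sigma(\pi,\chi)$ are the $\Pi\otimes\xi$ with $\xi^r=1$ on $1+\p$.
Such a $\xi$ agrees on $1+\p$ with an element of $\Xi$, because $\o^\times\simeq\f^\times\times(1+\p)$.
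Hence
\[
\Sigma(\pi,\chi)=\{s(\tau\otimes\xi)\mid\xi\in\Xi\}.
\]
If $p\nmid r$, every $\xi\in\Xi$ is trivial on $1+\p$, and this set has one element.
Let $I_{\chi,s}$ be the sum of the constituents of $I_\chi$ of Swan exponent $s$, and define $E_a(\pi,\chi)_s=E_a(I_{\chi,s})$.
Now i) and ii) follow from Lemma \ref{lem:frob} and from Theorem \ref{thm:GL} applied to each $I_{\chi,s}$.

In particular, $E_a(\pi,\chi)$ is finite-dimensional for every composition $a$.
Its dimension is bounded independently of $a$.
Indeed, $E_a(I_\chi)=E_{(1,\dots,1)}(I_\chi^t)$ for a suitable diagonal $t$, by (\ref{eq:shift}).
The representations $I_\chi^t$ are $G$-conjugates of $I_\chi$ twisted by characters of order dividing $n$, so they fall into finitely many classes.
Consequently, the compositions of length at most $r-2$ contribute $O(m^{r-2})$ to $\dim V(m,\chi)$.

To the generic character $u\mapsto\psi(\sum_ix_iu_{r-i,r-i+1})$ of $N$, attach the class $\delta=\prod x_i^{r-i}$ in $F^\times/F^{\times r}$.
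The diagonal torus of $G$ is transitive on generic characters, and composition with $\Int(t)$ multiplies $\delta$ by $\det t$.
So $\delta$ parametrizes the orbits of the diagonal torus of $S$.
For $\nu\in\Z/r\Z$, let $w_\nu(\pi)$ be the sum of $\dim\pi_{N,\psi'}$ over the orbits with $\ord(\delta)\equiv\nu$, so that $w(\pi)=\sum_\nu w_\nu(\pi)$.

Let $a$ have length $r-1$, and put $\nu(a)=\sum(r-i)a_i$.
The invariant of $\psi_{a,y}$ is $y\v^{\nu(a)}$, whence $\dim E_a(\pi,\chi)=w_{\nu(a)}(\pi)$.
Moreover, $E_a(\tau\otimes\xi)$ does not depend on $\xi$.
Therefore
\begin{equation}\label{eq:top}
\dim E_a(\pi,\chi)_s=\frac{\#\{\xi\in\Xi\mid s(\tau\otimes\xi)=s\}}{\#\Xi}\,w_{\nu(a)}(\pi).
\end{equation}
The coefficient of $a_{r-1}$ in $\nu(a)$ is $1$.
So the number of compositions of length $r-1$ with $|a|<m-s$ and with $\nu(a)$ in a given class modulo $r$ is $m^{r-1}/r!+O(m^{r-2})$.
Summing (\ref{eq:top}) over $a$ and $s$ gives iii).
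\end{proof}

\begin{cor}\label{cor:cond}
Let $\pi\in\Ir(\wt S)$.
\begin{enumerate}[i)]
\item If $V(0,\chi)=0$, then
\[
c(\pi,\chi)=1+\min\{s+|a| \ :\ a\text{ is a composition and }E_a(\pi,\chi)_s\ne0\},
\]
both sides being infinite if the set is empty.
\item If $\pi$ is generic, then $c(\pi,\chi)\le\min\Sigma(\pi,\chi)+r+1$.
\item If $\pi$ is cuspidal, then every nonzero vector of $V(m,\chi)$ is a test vector for some Whittaker functional. Moreover $c(\pi)=r(1+d)$, where $d$ is the least depth of a $\Pi\in\Ir(\wt G)$ containing $\pi$.
\end{enumerate}
\end{cor}
\begin{proof}
Part i) is immediate from the Main Theorem.
The compositions of length $r-1$ with $|a|\le r$ realize every class $\nu(a)$ modulo $r$, so ii) follows from (\ref{eq:top}).

Let $\pi$ be cuspidal.
If $a$ has length at most $r-2$, then $\psi_a$ is trivial on the unipotent radical of a maximal parabolic subgroup, and $E_a(\pi,\chi)=0$.
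This gives the statement on test vectors.
Every $\Pi$ containing $\pi$ is cuspidal, so $s(\Pi)$ is $r$ times its depth.
The conjugates of $\pi$ are contained in the same representations $\Pi$.
Since $|a|\ge r-1$ for the remaining $a$, and $V(0,\chi)\subset V(1,\chi)$, we obtain $c(\pi)\ge r+rd$.

Conversely, a cuspidal representation is generic, by the mirabolic argument of sect.~5 of \cite{BZ}.
Replacing $\pi$ by a conjugate, we may assume that $\pi_{N,\psi_a}\ne0$ for $a=(1,\dots,1)$.
Take $\Pi\supset\pi$ of depth $d$, and a $\wt G^\circ$-constituent $\tau$ of $\Pi$ containing $\pi$.
Let $\chi$ be the character by which $Z^\circ$ acts on $\tau$.
Then $E_a(\pi,\chi)_{rd}\ne0$ by (\ref{eq:top}), and so $V(r+rd,\chi)\ne0$.
\end{proof}

\begin{rem}
Take $r=n=2$ and $\chi=1$, and let $\pi$ be an even Weil representation with an $SL(2,\o)$-fixed vector.
Then $s=0$. The space $E_a(\pi,1)$ is a line if $a$ is empty or $a_1$ is odd, and it is zero otherwise.
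The Main Theorem gives $\dim V(m,1)=1+\lfloor m/2\rfloor$.
In the Schr\"odinger model, the characteristic functions of $\p^i$ for $0\le i\le m/2$ form a basis.
\end{rem}

\section{Newforms for $SL(r)$ and $L$-parameters}\label{sec:lin}
In this section $n=1$.
Let $\Pi\in\Ir(G)$ be generic, with central character $\omega_\Pi$ and $L$-parameter $\phi$.
Realize $\Pi$ in its Whittaker model with respect to the character $\psi_{(1,\dots,1)}$ of $N$, and write $\mathfrak a(\phi)$ for the Artin conductor.
For $1\le i\le r-1$, define
\[
\mathcal T_iW(g)=\int_{H_{r-1}z_iH_{r-1}}W(gh)\,dh,
\]
where $dh$ is a Haar measure on $GL(r-1,F)$.
Since the local Langlands correspondence preserves conductors, the newform theory of $G$ reads as follows.

\begin{thm}[\cite{JPSS}, \cite{Ma}, \cite{Re}]\label{thm:JPSS}
Put $c=\mathfrak a(\phi)$.
Then $\Pi^{K_1(m)}=0$ for $m<c$, and $\Pi^{K_1(c)}$ is spanned by a function $W_\Pi$ with $W_\Pi(1)=1$.
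For $m\ge c$, the functions $\mathcal T_1^{b_1}\cdots\mathcal T_{r-1}^{b_{r-1}}W_\Pi$ with $b_i\ge0$ and $\sum b_i\le m-c$ form a basis of $\Pi^{K_1(m)}$.
\end{thm}

Let $X(\Pi)$ be the finite group of characters $\xi$ of $F^\times$ with $\Pi\otimes\xi\simeq\Pi$, and let $F_\Pi\subset F^\times$ be the intersection of their kernels.
Let $X^\circ$ be the group of their restrictions to $\o^\times$, and let $f$ be the number of unramified members of $X(\Pi)$.
Then $f$ divides $r$, and $\ord(F_\Pi)=f\Z$.

The group $X(\Pi)$ acts on the Whittaker model through multiplication by $\xi\circ\det$. Hence
\[
\Pi|_S=\bigoplus_{x\in F^\times/F_\Pi}\pi_x,
\]
where $\pi_x$ consists of the functions supported on $\det^{-1}(xF_\Pi)$.
These summands are nonzero, and $\dim\mathrm{End}_S(\Pi)=\#X(\Pi)$ by Lemma 2.1 of \cite{GK}.
So they are irreducible and pairwise inequivalent.
They form the $L$-packet attached to the projectivization of $\phi$, and every generic representation of $S$ arises in this way.

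Let $\Xi_\chi$ be the set of characters $\xi$ of $\o^\times$ with $\omega_\Pi\xi^r=\chi$ on $\o^\times$.
We extend each such $\xi$ to $F^\times$. The integer $\mathfrak a(\phi\otimes\xi)$ does not depend on the extension.

\begin{thm}\label{thm:lin}
For $\pi=\pi_x$, we have
\[
\sum_{m\ge0}\dim V(m,\chi)\,T^m=
\Bigl(\sum_{\xi\in\Xi_\chi/X^\circ}T^{\mathfrak a(\phi\otimes\xi)}\Bigr)\cdot
\frac1f\sum_{\zeta^f=1}\frac{\zeta^{-\ord(x)}}{(1-T^{o(\zeta)})^{r/o(\zeta)}},
\]
where $o(\zeta)$ is the order of $\zeta\in\C^\times$.
Moreover, $c(\pi)=\min_\xi\mathfrak a(\phi\otimes\xi)$, the minimum being taken over all characters of $F^\times$.
For $\pi_1$ and a suitable $\chi$, the space $V(c(\pi),\chi)$ contains a function $W$ with $W(1)=1$.
\end{thm}
\begin{proof}
For $\nu\in\Z/f\Z$, let $\tau_\nu$ be the sum of the $\pi_y$ with $\ord(y)\equiv\nu$.
It is irreducible under $G^\circ$, which permutes these inequivalent summands transitively.
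We have $\tau_\nu\otimes\xi\simeq\tau_\nu$ if and only if $\xi|_{\o^\times}\in X^\circ$.
Indeed, multiplication by a member of $X(\Pi)$ preserves $\tau_\nu$.
Conversely, such an isomorphism forces $\Pi\otimes\xi$ to be an unramified twist of $\Pi$.

Put $\nu=\ord(x)$.
Since $\pi_x$ occurs once in $\tau_\nu$, Frobenius reciprocity gives
\begin{equation}\label{eq:Ichi}
I_\chi\simeq\bigoplus_{\xi\in\Xi_\chi/X^\circ}\tau_\nu\otimes\xi .
\end{equation}
The component of $W_{\Pi\otimes\xi}$ in $\tau_0\otimes\xi$ is nonzero at $1$ and has the same level.
By uniqueness, $W_{\Pi\otimes\xi}$ lies in $\tau_0\otimes\xi$.
Since $\det z_i=\v^{-i}$, the operator $\mathcal T_i$ maps $\tau_\mu\otimes\xi$ to $\tau_{\mu+i}\otimes\xi$.
By Theorem \ref{thm:JPSS}, $\dim(\tau_\nu\otimes\xi)^{K_1(m)}$ is therefore the number of $(b_1,\dots,b_{r-1})\in\Z_{\ge0}^{r-1}$ with
\[
\sum b_i\le m-\mathfrak a(\phi\otimes\xi),\qquad\sum ib_i\equiv\nu\pmod f.
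\]
The generating series of these numbers is
\[
T^{\mathfrak a(\phi\otimes\xi)}\cdot\frac1f\sum_{\zeta^f=1}\zeta^{-\nu}\prod_{i=0}^{r-1}(1-\zeta^iT)^{-1}.
\]
As $o(\zeta)$ divides $r$, we have $\prod_{i=0}^{r-1}(1-\zeta^iT)=(1-T^{o(\zeta)})^{r/o(\zeta)}$.
The formula now follows from (\ref{eq:Ichi}) and Lemma \ref{lem:frob}.

Put $c=\min_\xi\mathfrak a(\phi\otimes\xi)$.
The $G$-conjugates of $\pi$ are the $\pi_y$, so the formula gives $c(\pi)\ge c$.
Let $\xi$ attain the minimum, and put $\chi=\omega_\Pi\xi^r|_{\o^\times}$.
The component of $(\xi^{-1}\circ\det)W_{\Pi\otimes\xi}$ in $\pi_1$ lies in $V(c,\chi)$ and takes the value $1$ at the identity.
Hence $c(\pi)=c$.
\end{proof}

The lifts to $GL(r,\C)$ of the projectivization of $\phi$ are exactly the $\phi\otimes\xi$.
This proves iv) of the Main Theorem.

\end{document}
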